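\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Heisenberg-invariant K\"ahler-Ricci solitons]
{Heisenberg-invariant K\"ahler-Ricci solitons via one integral and two rescalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maschler and Ream on complete expanding
gradient K\"ahler-Ricci solitons of cohomogeneity one under the Heisenberg group.
The metric is written in global holomorphic coordinates in terms of one Laplace
integral. The sign of the Ricci curvature is read off from the integrand. Two
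rescalings give the asymptotics at both ends, to all orders, and the type of the
Ricci flow, with no computation of the curvature tensor. In a last section, which
this proof does not use, the same integral yields in every dimension the sectional
curvature bounds conjectured by those authors.
\end{abstract}
\maketitle

\section{Introduction}

An expanding gradient Ricci soliton is a Riemannian metric $g$ together with a
function $f$ satisfying, after a rescaling,
\begin{equation}\label{sol}
\Ric+\n df=-g.
\end{equation}
If $\n f$ is complete, such a pair generates a self-similar Ricci flow $g(\tau)$,
defined for all $\tau\ge0$. In Hamilton's terminology \cite{Ham}, this flow is of
type III when $\tau|\Rm_{g(\tau)}|$ is bounded on $M\times[0,\infty)$.

Many explicit K\"ahler solitons are known, most of them invariant under a compact
group \cite{Ko,Cao,FIK,DW}. Maschler and Ream \cite{MR} found examples invariant
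under the Heisenberg group $\HH_{2n+1}$. The purpose of this paper is to give a
short, self-contained proof of their main theorem.

\begin{theorem}[Maschler--Ream]\label{main}
For every $n\ge1$, the manifold $M=\HH_{2n+1}\times(0,\infty)$ carries a complete,
$\HH_{2n+1}$-invariant, expanding gradient K\"ahler-Ricci soliton $(g,f)$ with the
following properties.
\begin{enumerate}
\item[(i)] The Ricci curvature is negative definite. In fact $-g<\Ric<0$.
\item[(ii)] The quotient of $M$ by a cocompact lattice in $\HH_{2n+1}$ has two
ends. The induced soliton is asymptotic to a cone at one of them, and to a metric
of constant holomorphic sectional curvature $-2/(n+2)$ at the other.
\item[(iii)] The Ricci flow it generates, on $M$ or on the quotient, is of type III.
\end{enumerate}
\end{theorem}

The metric, given by \eqref{ansatz} and \eqref{uk}, is the one found in \cite{MR}.
The asymptotics are established there for the metric alone.
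Proposition~\ref{asymp} gives them for all derivatives, with rates.

Maschler and Ream also conjectured the following bounds, and proved them for $m=2$.
We know of no earlier proof for $m>2$.

\begin{theorem}\label{pinch}
In complex dimension $m=n+1\ge2$, the sectional curvature of $g$ satisfies
$-2/(m+1)<\mathrm{Sec}<0$. Both bounds are sharp.
\end{theorem}

We now compare our argument with earlier work. The reduction to a linear ODE in
Section~\ref{frame} is not new. It is Calabi's ansatz \cite{Cal} in momentum form
\cite{HS}, which was applied to solitons in \cite{Ko,Cao,FIK,DW}, and over Sasakian
manifolds by Futaki and Wang \cite{FW}. Apart from \cite{MR}, the closest work is
Tran's classification \cite{Tr}. Its revised version obtains this ODE for general
Sasakian models, lists the cusp among the possible ends, and includes complete
examples over $\HH_3$. A real three-dimensional soliton with two similar ends is
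due to Ramos \cite{Ra}. Over the Heisenberg group the reduction takes only a few
lines, and they replace the shear operators and frame equations of \cite{MR}.

The further simplification lies in what is done once the ODE is reached. We write
its solution as the integral $\int_0^1(1-s)^{n+1}e^{-s\phi}\,ds$, where \cite{MR}
uses a Taylor polynomial minus an exponential. Every inequality we need then comes
from the positivity of an integrand, with no induction and no distinction between
odd and even $n$. Moreover, the ansatz is preserved by two rescalings, under which
this integral visibly converges to the two asymptotic models. The familiar
blow-down argument for cones therefore works at both ends. It bounds the curvature
as well, so the curvature matrix, which \cite{MR} computes and estimates in order
to prove (iii), is not needed. Finally, we prove completeness on a quotient, an
idea taken from a remark in \cite[\S5.3]{MR}. We use a cocompact lattice, so that
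only one coordinate has to be bounded.

Section~\ref{frame} sets up the ansatz, and Section~\ref{solitons} proves
Theorem~\ref{main}. Section~\ref{sectional} is a supplement containing the proof of
Theorem~\ref{pinch}. Only textbook Riemannian and K\"ahler geometry is assumed.

\section{The K\"ahler ansatz}\label{frame}

\subsection{Holomorphic coordinates}

Write $\HH=\HH_{2n+1}$ as $\C^n\times\R$ with the product
\[
(z,\theta)(z',\theta')=\big(z+z',\ \theta+\theta'-\tfrac12\im(\bar z\cdot z')\big),
\qquad \bar z\cdot z'=\textstyle\sum_j\bar z_jz'_j .
\]
The forms $dz_j$ and $\zeta=d\theta+\frac12\im(\bar z\cdot dz)$ are left-invariant,
and $d\zeta$ is the K\"ahler form of the flat metric $|dz|^2$. Let $\phi$ be the
second coordinate on $M=\HH\times(0,\infty)$. A prime on a function of $\phi$
denotes $d/d\phi$. To a smooth positive function $u(\phi)$ we associate the
$\HH$-invariant metric
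\begin{equation}\label{ansatz}
g[u]=\phi\,|dz|^2+\Theta\,\zeta^2+\frac{d\phi^2}{\Theta},\qquad \Theta=2\phi^2u.
\end{equation}
Choose a primitive $t(\phi)$ of $1/\Theta$ and put $w=t-\frac14|z|^2+i\theta$. Then
$(z,w)$ maps $M$ diffeomorphically onto an open subset of $\C^{n+1}$, and so gives
$M$ a complex structure $J$. Since $dw+\frac12\bar z\cdot dz=dt+i\zeta$, this
structure is $\HH$-invariant, and
\begin{equation}\label{herm}
g[u]=\phi\,|dz|^2+\Theta\,\big|dw+\tfrac12\bar z\cdot dz\big|^2 .
\end{equation}
Thus $g[u]$ is Hermitian, with determinant $\phi^n\Theta$ in these coordinates. It
is K\"ahler, because its fundamental form is
\[
\omega=\phi\,d\zeta+d\phi\wedge\zeta=d(\phi\,\zeta).
\]

\subsection{The soliton equation}

Let $d^c=i(\bar\partial-\partial)$. As $dt+i\zeta$ has type $(1,0)$, we have
$d^ct=\zeta$, and so $d^c\chi=\Theta\chi'\zeta$ for any function $\chi(\phi)$. The
Ricci form is therefore
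\[
\rho=-\tfrac12dd^c\log(\phi^n\Theta)=-d(v\,\zeta),\qquad
v=\tfrac12\big(\Theta'+n\Theta/\phi\big)=\phi\big(\phi u'+(n+2)u\big).
\]
Comparing $\rho=-v\,d\zeta-v'd\phi\wedge\zeta$ with $\omega$, we see that the
eigenvalues of $\Ric$ are $-v/\phi$ and $-v'$.

Next, $\n\phi=\Theta\,\partial_\phi=\partial/\partial(\re w)$ is real holomorphic.
Hence $\n d\phi=\frac12\mathcal L_{\n\phi}\,g[u]$ is $J$-invariant, and its
associated $2$-form is $\frac12\mathcal L_{\n\phi}\,\omega=\frac12d(\Theta\zeta)$.
So \eqref{sol} holds for $f=-\phi$ as soon as $v+\Theta/2=\phi$. We have shown the
following.

\begin{prop}\label{ode}
The metric $g[u]$ is K\"ahler. If
\begin{equation}\label{ODE}
\phi u'+(n+2+\phi)u=1,
\end{equation}
then $g[u]$ and $f=-\phi$ satisfy \eqref{sol}, and the Ricci eigenvalues are
$-v/\phi$ and $-v'$, where $v=\phi(1-\phi u)$.
\end{prop}

\subsection{Two rescalings and two models}\label{models}

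For $a>0$ consider the diffeomorphisms
\[
D_a(z,\theta,\phi)=(a^{-1/2}z,\ a^{-1}\theta,\ a\phi),\qquad
S_a(z,\theta,\phi)=(z,\theta,a\phi).
\]
Since $D_a^*\zeta=\zeta/a$ and $S_a^*\zeta=\zeta$, formula \eqref{ansatz} gives
\begin{equation}\label{scale}
D_a^*\,g[u]=g[u(a\phi)],\qquad a^{-1}S_a^*\,g[u]=g[a\,u(a\phi)].
\end{equation}
Our models are the metrics
\[
g_0=g\Big[\frac1{n+2}\Big],\qquad g_\infty=g\Big[\frac1\phi\Big],
\]
for which $D_a^*g_0=g_0$ and $a^{-1}S_a^*g_\infty=g_\infty$.

The metric $g_\infty$ is a cone. With $r=\sqrt{2\phi}$ it reads
\[
g_\infty=dr^2+r^2\big(\tfrac12|dz|^2+\zeta^2\big).
\]
For $g_0$ we may take $t=-(n+2)/(2\phi)$, so that $M$ becomes the Siegel domain
$\{t=\re w+\frac14|z|^2<0\}$. The Cayley transform $Z=(z,1+w)/(1-w)$ maps this
domain onto the unit ball, with $1-|Z|^2=-4t/|1-w|^2$. Hence
\[
\omega=d(\phi\,d^ct)=-\tfrac{n+2}2\,dd^c\log(-t)=-\tfrac{n+2}2\,dd^c\log(1-|Z|^2).
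\]
This is the complex hyperbolic metric of holomorphic sectional curvature $-2/(n+2)$.

\section{The solitons}\label{solitons}

\subsection{The solution}

For integers $k\ge0$ put
\begin{equation}\label{uk}
u_k(\phi)=\int_0^1(1-s)^ke^{-s\phi}\,ds,\qquad\text{and from now on let}\quad
u=u_{n+1},\quad g=g[u].
\end{equation}
Each $u_k$ is smooth, positive and strictly decreasing on $\R$, with
$u_k(0)=1/(k+1)$. Differentiation under the integral sign gives
\[
\phi u'+(n+2+\phi)u=-\int_0^1\frac{\partial}{\partial s}
\Big[(1-s)^{n+2}e^{-s\phi}\Big]ds=1 .
\]
By Proposition~\ref{ode}, $(g,-\phi)$ is an expanding gradient K\"ahler-Ricci
soliton. Although we do not need this, Taylor's formula with integral remainder
shows that $2\phi^{n+1}u$ is the function $F_n$ of \cite{MR}, so $g$ is their metric.

\subsection{Completeness}

Let $\Gamma\subset\HH$ be a cocompact lattice, for example
$\mathbb Z[i]^n\times\frac12\mathbb Z$. The soliton descends to
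$\Gamma\backslash M=(\Gamma\backslash\HH)\times(0,\infty)$, which has two ends. On
this quotient $\log\phi$ is a proper function, and its gradient is bounded:
\[
|\n\log\phi|^2=2u<2/(n+2).
\]
Closed bounded sets are therefore compact. So $\Gamma\backslash M$ is complete, and
so is its Riemannian covering $M$.

\subsection{Ricci curvature}

Integration by parts gives
\begin{equation}\label{parts}
1-\phi u_k=k\,u_{k-1},\qquad k\ge1.
\end{equation}
Taking $k=n+1$ and then $k=n$, we get
$v=(n+1)\phi u_n=(n+1)(1-nu_{n-1})$. Consequently
\begin{equation}\label{ric}
\frac v\phi=(n+1)\int_0^1(1-s)^ne^{-s\phi}ds,\qquad
v'=n(n+1)\int_0^1s(1-s)^{n-1}e^{-s\phi}ds .
\end{equation}
Both right hand sides are positive, strictly decreasing, and equal to $1$ at
$\phi=0$. Hence $-g<\Ric<0$, which is (i).

\subsection{Asymptotics}

In view of subsection~\ref{models}, the first two assertions below prove (ii). All
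the metrics involved are $\HH$-invariant, so the estimates pass to $\Gamma\backslash M$.

\begin{prop}\label{asymp}
For every $j\ge0$,
\[
|\n^j(g-g_0)|=O(\phi)\ \text{ as }\phi\to0,\qquad
|\n^j(g-g_\infty)|=O(r^{-2-j})\ \text{ as }r=\sqrt{2\phi}\to\infty,
\]
where norms and derivatives are those of the respective model. Moreover, $|\Rm_g|$
is bounded on $M$.
\end{prop}

\begin{proof}
Since $u$ is smooth at $0$, the difference $u(a\phi)-1/(n+2)$ is $O(a)$ as $a\to0$,
together with each of its $\phi$-derivatives, locally uniformly in $\phi$. For large
$a$, a change of variable in \eqref{uk} gives, with $x_+=\max(x,0)$,
\[
\frac1\phi-a\,u(a\phi)=\int_0^\infty\Big[1-(1-s/a)_+^{n+1}\Big]e^{-s\phi}\,ds .
\]
The bracket lies between $0$ and $(n+1)s/a$. So the $j$-th $\phi$-derivative of
this difference is at most $(n+1)(j+1)!\,\phi^{-j-2}/a$ in absolute value. By
\eqref{scale}, near the point $p=(0,0,1)$ we thus have, in every $C^j$ norm,
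\begin{equation}\label{conv}
D_a^*g=g_0+O(a)\quad(a\to0),\qquad a^{-1}S_a^*g=g_\infty+O(1/a)\quad(a\to\infty).
\end{equation}

By $\HH$-invariance, each norm in the statement is a function of $\phi$ alone, and
its value at $\phi=a$ can be computed at the point $D_a(p)=S_a(p)$. As
$D_a^*g_0=g_0$ and $S_a^*g_\infty=ag_\infty$, these values are
\begin{align*}
|\n^j(g-g_0)|_{\phi=a}&=|\n^j(D_a^*g-g_0)|_p=O(a),\\
|\n^j(g-g_\infty)|_{\phi=a}&=a^{-j/2}\,|\n^j(a^{-1}S_a^*g-g_\infty)|_p=O(a^{-1-j/2}).
\end{align*}
In the same way, $K(a)=|\Rm_g|_{\phi=a}$ satisfies
\[
K(a)=|\Rm_{D_a^*g}|_p,\qquad aK(a)=|\Rm_{a^{-1}S_a^*g}|_p .
\]
By \eqref{conv}, $K(a)$ has a finite limit as $a\to0$, and $aK(a)$ has one as
$a\to\infty$. Being continuous, $K$ is bounded.
\end{proof}

\subsection{Singularity type}

By \eqref{parts} we have $\phi u<1$, so that $t'=1/\Theta>1/(2\phi)$. Hence $t$
takes all real values, and $(z,w)$ identifies $M$ with the whole of $\C^{n+1}$. The
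time-dependent field $\n f/(1+2\tau)$ generates the translations
\[
\psi_\tau(z,w)=\big(z,\ w-\tfrac12\log(1+2\tau)\big),
\]
which change only $\phi$ and so commute with $\HH$. By \eqref{sol},
$g(\tau)=(1+2\tau)\,\psi_\tau^*g$ solves $\partial_\tau g(\tau)=-2\Ric_{g(\tau)}$.
For $\tau\ge0$,
\[
\tau\sup|\Rm_{g(\tau)}|=\frac{\tau}{1+2\tau}\sup|\Rm_g|\le\tfrac12\sup|\Rm_g|<\infty
\]
by Proposition~\ref{asymp}. This is (iii), and Theorem~\ref{main} is proved. \qed

\section{Sectional curvature bounds}\label{sectional}

To prove Theorem~\ref{pinch} we compute the curvature at one point of each orbit,
and regard it as a quadratic form on real $(1,1)$-forms. This is also how Cao's
positively curved expanding solitons are treated in \cite{Cao,CZ}. What is
particular to our case is that the form is an integral of sums of squares.

\subsection{Holomorphic sectional curvature}

By invariance it suffices to work at a point $p_0$ with $z=0$. Let $h$ be the
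Hermitian form \eqref{herm}, and let $X=(U,W)$, $Y=(U_1,W_1)$ be vector fields with
constant components in the coordinates $(z,w)$. On the complex line
$\lambda\mapsto p_0+\lambda X$ we have
$t=t(p_0)+\re(\lambda W)+\frac14|\lambda|^2|U|^2$ and
\[
h(X,Y)=\phi\,U\cdot\bar U_1+\Theta\big(W+\tfrac12\bar\lambda|U|^2\big)
\big(\bar W_1+\tfrac12\lambda\,U\cdot\bar U_1\big).
\]
Let a dot denote $d/dt=\Theta\,d/d\phi$. At $\lambda=0$,
\begin{align*}
\partial_\lambda h(X,Y)&=\Theta W\,U\cdot\bar U_1+\tfrac12\dot\Theta\,W^2\bar W_1,\\
4\,\partial_\lambda\partial_{\bar\lambda}h(X,X)&=\ddot\Theta|W|^4
+4\dot\Theta|W|^2|U|^2+2\Theta|U|^4 .
\end{align*}
The coordinate formula for the curvature of a K\"ahler metric reads
\[
-R(X,JX,JX,X)=2\,\partial_\lambda\partial_{\bar\lambda}h(X,X)
-2\,|\partial_\lambda h(X,\cdot)|_h^2 .
\]
In terms of the unitary components $X_0=\sqrt\Theta\,W$ and $X_\perp=\sqrt\phi\,U$,
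it gives
\begin{equation}\label{hol}
-R(X,JX,JX,X)=\tfrac12\Theta''|X_0|^4+2\Big(\frac\Theta\phi\Big)'|X_0|^2|X_\perp|^2
+\frac\Theta{\phi^2}|X_\perp|^4 .
\end{equation}
Put $d\mu=(1-s)^{n-1}e^{-s\phi}ds$ on $[0,1]$. Since $\Theta=2\phi^2u=2(\phi-v)$,
formulas \eqref{uk} and \eqref{ric} yield
\begin{equation}\label{coef}
\tfrac12\Theta''=n(n+1)\!\int\! s^2d\mu,\quad
\Big(\frac\Theta\phi\Big)'=2(n+1)\!\int\! s(1-s)\,d\mu,\quad
\frac\Theta{\phi^2}=2\!\int\!(1-s)^2d\mu .
\end{equation}

\subsection{Arbitrary planes}

Let $X$, $Y$ be $g$-orthonormal, and write them as the columns $(X_0,X_\perp)$,
$(Y_0,Y_\perp)$ in $\C\oplus\C^n$. Form the Hermitian matrix
\[
\xi=\frac i2\,(XY^*-YX^*)=\begin{pmatrix}\alpha&b^*\\ b&\eta\end{pmatrix}.
\]
With $\kappa=g(JX,Y)\in[-1,1]$, we have $\tr\xi=\kappa$ and
$|\xi|^2=\tr\xi^2=(1+\kappa^2)/2$. In particular $\xi\ne0$.

Write $R(X,JX,JX,X)=\sum T_{i\bar jk\bar l}X_i\bar X_jX_k\bar X_l$, with $T$
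symmetric in $i,k$ and in $j,l$. The K\"ahler symmetries of $R$ give
$R(X,Y,Y,X)=\sum T_{i\bar jk\bar l}\,\xi_{ij}\xi_{kl}$. Under this polarization,
$|X_0|^4$, $2|X_0|^2|X_\perp|^2$ and $2|X_\perp|^4$ become $\alpha^2$,
$\alpha\tr\eta+|b|^2$ and $(\tr\eta)^2+|\eta|^2$, respectively. So \eqref{hol} and
\eqref{coef} give
\begin{equation}\label{sec}
-\mathrm{Sec}(X,Y)=\int_0^1q(s)\,(1-s)^{n-1}e^{-s\phi}\,ds,
\end{equation}
where, with $\eta^\circ$ denoting the trace-free part of $\eta$,
\begin{align*}
q(s)&=n(n+1)s^2\alpha^2+2(n+1)s(1-s)\big(\alpha\tr\eta+|b|^2\big)
+(1-s)^2\big((\tr\eta)^2+|\eta|^2\big)\\
&=\frac{n+1}n\big(ns\alpha+(1-s)\tr\eta\big)^2+2(n+1)s(1-s)|b|^2
+(1-s)^2|\eta^\circ|^2 .
\end{align*}
The polynomial $q$ is nonnegative on $[0,1]$, and it is not identically zero since
$\xi\neq0$. For fixed columns $X$, $Y$, the right hand side of \eqref{sec} is
therefore positive, strictly decreasing in $\phi$, and tends to $0$ as
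$\phi\to\infty$. Its value at $\phi=0$ is
\[
\frac{2\alpha^2+2\alpha\tr\eta+2|b|^2+(\tr\eta)^2+|\eta|^2}{n+2}
=\frac{(\tr\xi)^2+|\xi|^2}{n+2}=\frac{1+3\kappa^2}{2(n+2)}\le\frac2{n+2},
\]
with equality for $Y=JX$. As $n+2=m+1$, this proves both bounds of
Theorem~\ref{pinch}, and their sharpness. \qed

\begin{thebibliography}{Ham}

\bibitem[Cal]{Cal} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es
holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem[Cao]{Cao} H.-D.~Cao, \emph{Limits of solutions to the K\"ahler-Ricci flow},
J. Differential Geom. \textbf{45} (1997), 257--272.

\bibitem[CZ]{CZ} B.-L.~Chen and X.-P.~Zhu, \emph{Volume growth and curvature decay of
positively curved K\"ahler manifolds}, arXiv:math/0211374.

\bibitem[DW]{DW} A.~S.~Dancer and M.~Y.~Wang, \emph{On Ricci solitons of
cohomogeneity one}, Ann. Global Anal. Geom. \textbf{39} (2011), 259--292.

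\bibitem[FIK]{FIK} M.~Feldman, T.~Ilmanen and D.~Knopf, \emph{Rotationally symmetric
shrinking and expanding gradient K\"ahler-Ricci solitons}, J. Differential Geom.
\textbf{65} (2003), 169--209.

\bibitem[FW]{FW} A.~Futaki and M.-T.~Wang, \emph{Constructing K\"ahler-Ricci solitons
from Sasaki-Einstein manifolds}, Asian J. Math. \textbf{15} (2011), 33--52.

\bibitem[Ham]{Ham} R.~S.~Hamilton, \emph{The formation of singularities in the Ricci
flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem[HS]{HS} A.~D.~Hwang and M.~A.~Singer, \emph{A momentum construction for
circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002),
2285--2325.

\bibitem[Ko]{Ko} N.~Koiso, \emph{On rotationally symmetric Hamilton's equation for
K\"ahler-Einstein metrics}, Adv. Stud. Pure Math. \textbf{18-I} (1990), 327--337.

\bibitem[MR]{MR} G.~Maschler and R.~Ream, \emph{Cohomogeneity one K\"ahler-Ricci
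solitons under a Heisenberg group action and related metrics}, arXiv:2010.09218.

\bibitem[Ra]{Ra} D.~Ramos, \emph{An asymptotically cusped three dimensional expanding
gradient Ricci soliton}, arXiv:1211.4513.

\bibitem[Tr]{Tr} H.~Tran, \emph{K\"ahler solitons, contact structures, and
isoparametric functions}, arXiv:2310.11328, revised version.

\end{thebibliography}
\end{document}
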